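\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\obs}{\mathbf{obs}}
\newcommand{\excl}{\mathbf{excl}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ful}{f_{\mathsf{ul}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}

\title{Bounding the obstructions for $k$-apices of minor-closed graph classes: a short proof}
\author{Claude}
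\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a minor-closed class $\G$, let $\A_k(\G)$ consist of the graphs that can be turned into a member of $\G$ by deleting at most $k$ vertices. Sau, Stamoulis, and Thilikos bounded the order of the minor obstructions of $\A_k(\G)$ by a four-fold exponential function of $k$, and by $2^{2^{\poly(k)}}$ if some apex graph is not in $\G$. We give a short proof of their theorem, which yields the bound $2^{2^{\poly(k)}}$ for every $\G$. It splices two deletion sets found by the pigeonhole principle, and needs neither homogeneous walls nor apex grids.
\end{abstract}

\tableofcontents

\section{Introduction}

A class $\G$ of graphs is \emph{minor-closed} when it contains all minors of its members. Its \emph{obstruction set} $\obs(\G)$ consists of the graphs outside $\G$ whose proper minors all lie in $\G$. This set determines the class: if $\excl(\F)$ denotes the class of graphs with no minor in $\F$, then $\G=\excl(\obs(\G))$.

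\subsection{Obstruction sets}

Robertson and Seymour proved that $\obs(\G)$ is always finite~\cite{GM20}, and that a fixed minor can be tested for in polynomial time~\cite{GM13}. To turn these results into a recognition algorithm one has to know the obstructions, and Fellows and Langston~\cite{FL} showed that they cannot in general be computed from a machine that decides $\G$. An explicit bound on their order reduces this task to a finite search. Lagergren~\cite{Lag} found such bounds for the classes of bounded pathwidth and bounded treewidth.

\subsection{Apices of minor-closed classes}

A graph $G$ is a \emph{$k$-apex} of $\G$ if $G-S\in\G$ for some set $S$ of at most $k$ vertices. The $k$-apices of a minor-closed class $\G$ form a minor-closed class $\A_k(\G)$. For a finite collection $\F$ of graphs we write $\F^{(k)}=\obs(\A_k(\excl(\F)))$.

Adler, Grohe, and Kreutzer~\cite{AGK} showed that $\F^{(k)}$ can be computed from $\F$ and $k$. If $\F$ has a planar member, then the graphs in $\F^{(k)}$ have order polynomial in $k$, by a result of Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS}. The first explicit bound for arbitrary $\F$ is due to Sau, Stamoulis, and Thilikos~\cite{SST}. Let $s$ be the largest order of a member of $\F$, and let $a\geq1$ be the least number of vertex deletions that make some member planar. Their bound is
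\begin{equation}\label{eq:sst}
2^{2^{q'\cdot (c'k)^{2^{k^{a-1}\cdot 2^{\Oh(s^2\log s)}}}}},
\qquad\text{where}\quad c'=\ful(s^2),\quad q'=2^{2^{2^{(c')^{2^{2^{\Oh(s^2\log s)}}}}}},
\end{equation}
and $\ful$ is the function of the Unique Linkage Theorem~\cite{GM21,KW}. It is double exponential in $\poly(k)$ for $a=1$, and four-fold exponential otherwise.

We know of no other proof of a general bound. Morelle, Sau, Stamoulis, and Thilikos~\cite{MSST} followed the same scheme for elimination distance. Gorsky, Seweryn, and Wiederrecht~\cite{GSW} recently obtained polynomial bounds for homogeneous walls, one of the ingredients of~\cite{SST}. Their result can be expected to improve~\eqref{eq:sst} as well, while leaving the other ingredients in place.

\subsection{Our bounds}

We prove the following.

\begin{theorem}\label{thm:main}
Let $s\geq5$ and $k\geq0$, and let $\F$ be a finite collection of graphs, each with at most $s$ vertices. Then every graph in $\F^{(k)}$ has at most
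\[
2^{2^{q\cdot(k+1)^{4s+16}}}
\]
vertices, where $q$ depends only on $s$. Moreover, $q=2^{2^{2^{\lambda^{\Oh(1)}}}}$ for $\lambda=\ful(2s^2)+s$.
\end{theorem}

This implies~\eqref{eq:sst} for all $a,k\geq1$, including the dependence on $s$. Indeed, $(k+1)^{4s+16}$ is at most the factor that multiplies $q'$. Also $q\leq q'$, since one may take $\lambda=2^{\poly(s)}$ by~\cite{CGKTW}. We use~\cite{CGKTW} only for this comparison.

Apart from textbook facts, the proof uses three results. Two of them, the linear wall theorem for minor-free graphs and the Flat Wall Theorem, are also used in~\cite{SST}. The third is a theorem of Golovach, Stamoulis, and Thilikos~\cite{comb,taming} on rerouting one linkage in a plane annulus. It is an ingredient of the two theorems of Baste, Sau, and Thilikos~\cite{BST}, on irrelevant walls and on the number of representatives, that are quoted in~\cite{SST}. We need neither of these two theorems. We also do without homogeneous walls, tilts, canonical partitions, apex grids, characteristic functions, and linked tree decompositions.

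\subsection{Proof outline}

Call $P$ a \emph{hitting set} of $G$ if $G-P\in\excl(\F)$. As in~\cite{Lag,AGK,SST}, we bound first the treewidth and then the order of an obstruction $G$. Here both bounds come from one argument, a form of Lagergren's cut-and-paste method~\cite{Lag}. We find many nested cuts and attach a hitting set to each. Two of these sets look the same from outside their cuts. We then combine the inner part of one with the outer part of the other, and get a hitting set of $G$ of size at most $k$.

\paragraph{Bounding the treewidth.}
The cuts are concentric cycles of a flat wall. They are large, but a minor model can be rerouted to cross them along a bounded number of fixed paths, so they behave like small cuts. Each vertex $v$ lies in a hitting set $P_v$ of size at most $k+1$, and we splice two such sets so that $v$ is left out. By marking pairs of apex vertices, we make sure that each $P_v$ contains all but at most $s-1$ of the relevant apices. The number of cases in the pigeonhole argument is then polynomial in $k$, and so is the treewidth. The marking is borrowed from the near-protrusion decompositions of~\cite{FLMS}. Comparing nested annuli by rerouting along fixed paths is an idea from~\cite{taming}.

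\paragraph{Bounding the order.}
Now the cuts are separations of order at most $t=\tw(G)+1$, and we need to know that $t$-boundaried graphs have only $2^{\poly(t)}$ different behaviours. A sharper count is proved in~\cite{BST}, starting from the fact that minimal representatives have treewidth $\Oh_s(\sqrt t)$. This fact is the case $k=0$ of our treewidth argument, and a short recursion then gives the count that we need.

\section{Preliminaries}

\subsection{Basic definitions}

Graphs are finite and simple, $[n]=\{1,\dots,n\}$, and logarithms are binary. See~\cite{Diestel} for minors, treewidth, brambles, and Menger's theorem. An edge \emph{leaves} a vertex set if exactly one of its ends is in the set. A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $|X\cap Y|$. For $U\subseteq V(G)$, a \emph{$U$-fixing extension} of $G$ is a supergraph of $G$ in which no vertex of $U$ has a new neighbor.

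We fix $\F$ and $s$ as in Theorem~\ref{thm:main} and put $\G=\excl(\F)$. If $\F$ is empty there are no obstructions, so assume that it is not. Then every graph in $\G$ is $K_s$-minor-free.

\subsection{Boundaried graphs}

A \emph{$t$-boundaried graph} is a graph with a list of $t$ distinct vertices, its \emph{boundary}. Deleted vertices are also removed from the list. Given $t$-boundaried graphs $\bL$ and $\bR$, the graph $\bL\oplus\bR$ is obtained from their disjoint union by identifying corresponding boundary vertices and merging parallel edges.

We write $\bL'\preceq\bL$ if, up to isomorphism, $\bL'$ arises from $\bL$ by deleting edges and non-boundary vertices, and by contracting edges with at most one boundary end, which then survives. In this case $\bL'\oplus\bR$ is a minor of $\bL\oplus\bR$ for every $\bR$. Contracting paths gives the following.

\begin{observation}\label{obs:contract}
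Let $X\subseteq X'\subseteq V(G)$, and let $Q_1,\dots,Q_t$ be disjoint, possibly trivial, paths of $G[X']$, where $Q_l$ runs from $x_l$ to $x'_l$ and meets $X$ exactly in $x_l$. Then $(G[X];x_1,\dots,x_t)\preceq(G[X'];x'_1,\dots,x'_t)$.
\end{observation}

Two $t$-boundaried graphs are \emph{equivalent}, written $\bL\equiv\bL'$, if $\bL\oplus\bR\in\G\Leftrightarrow\bL'\oplus\bR\in\G$ for every $t$-boundaried graph $\bR$. Let $\gamma(t)$ be the number of equivalence classes with boundary size at most $t$. We start with the standard crude estimate.

\begin{lemma}\label{lem:crude}
$\gamma(t)\leq 2^{2^{(t+s)^2}}$.
\end{lemma}

\begin{proof}
Consider a model of some $H\in\F$ in $\bL\oplus\bR$. Each component of the part of a branch set in $\bL$ either meets the boundary or is the whole branch set. Contract the components of the first kind onto their boundary vertices and those of the second kind to single vertices. Delete the other non-boundary vertices of $\bL$. This gives $\bL'\preceq\bL$, with at most $s$ non-boundary vertices, such that $H$ is a minor of $\bL'\oplus\bR$.

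Hence the class of $\bL$ is determined by the set of all $\bL'\preceq\bL$ with at most $s$ non-boundary vertices. For boundary size at most $t$, there are at most $(t+1)(s+1)2^{\binom{t+s}{2}}\leq2^{(t+s)^2}$ candidates for $\bL'$.
\end{proof}

\subsection{Flat walls}

Take the $(2r\times r)$-grid, delete the edges $\{(x,y),(x,y+1)\}$ with $x+y$ odd, and then delete the vertices of degree one. An \emph{$r$-wall} is a subdivision of the resulting graph. It has $r$ \emph{horizontal} and $r$ \emph{vertical} paths. The outer face is bounded by the \emph{perimeter} and the other faces by the \emph{bricks}. The \emph{top bricks} are those between the first two horizontal paths. The \emph{layers} are the concentric cycles obtained by repeatedly peeling off the perimeter.

Let $K$ be a graph and $N\subseteq V(K)$. We call the vertices of $N$ \emph{nodes} and the components of $K-N$ \emph{flaps}. The \emph{torso} of $(K,N)$ is the graph on $N$ in which two nodes are adjacent if they are adjacent in $K$ or are both neighbors of one flap.

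The next two results hold for a suitable integer $\alpha=2^{\Oh(s^2\log s)}$ and every $r\geq3$.

\begin{proposition}[Kawarabayashi and Kobayashi~\cite{KK}]\label{prop:wall}
Every $K_s$-minor-free graph of treewidth at least $\alpha r$ contains an $r$-wall.
\end{proposition}

\begin{proposition}[Flat Wall Theorem~\cite{GM13,KTW}]\label{prop:flat}
If a $K_s$-minor-free graph $H$ contains an $\alpha r$-wall, then there are a set $A$ of at most $\alpha$ vertices, an induced subgraph $K$ of $H-A$, and a set $N\subseteq V(K)$ such that
\begin{enumerate}
\item every flap has at most three neighbors in $K$,
\item $K$ contains an $r$-wall each of whose top bricks meets $N$, and
\item the torso of $(K,N)$ has a plane drawing in a closed disk $\Delta$, and every vertex of $K$ with a neighbor outside $V(K)\cup A$ is a node drawn on the boundary of $\Delta$.
\end{enumerate}
\end{proposition}

In the terminology of~\cite{KTW}, $K$ is the side of the separation that contains the flat wall, and $N$ is the vertex set of the reduction of $K$ that is drawn in a disk. The torso is a subgraph of this reduction. Item~2 retains the only information about pegs that we need, and it also holds for the amended definition of flatness in~\cite{Arnon}.

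\subsection{Linkages and railed annuli}

A \emph{linkage} is a union of disjoint non-trivial paths, whose ends are its \emph{terminals}. Two linkages are \emph{equivalent} if they join the same pairs of terminals. The Unique Linkage Theorem~\cite{GM21,KW} says that a graph has treewidth at most $\ful(p)$ if it has a spanning linkage of $p$ paths that is equivalent to no other linkage.

An \emph{$(r,r')$-railed annulus} is a plane graph formed by $r$ disjoint nested cycles $C_1,\dots,C_r$, numbered from the inside, and $r'$ disjoint paths, its \emph{rails}. Each rail runs from $C_1$ to $C_r$ within the closed annulus that these two cycles bound, and meets every $C_i$ in a subpath.

\begin{proposition}[Linkage combing~\cite{comb,taming}]\label{prop:comb}
For every $p$ there are positive integers $c$ and $\rho$, bounded by a polynomial in $\ful(p)$, with the following property. Let a subgraph of a graph $J$ be drawn in a closed annulus, so that every edge of $J$ at a vertex in the interior of the annulus is drawn. Suppose that this subgraph contains a $(2\rho+1,r')$-railed annulus, with $r'\geq3c$, whose first and last cycles bound the annulus. Let $L$ be a linkage of $J$ with at most $p$ paths and no terminal in the annulus. Then, for every choice of $c$ rails, $J$ has a linkage equivalent to $L$ whose part in the closed annulus between $C_\rho$ and $C_{\rho+2}$ is contained in the chosen rails.
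\end{proposition}

From now on $c$ and $\rho$ are the values for $p=2s^2$. Thus $c,\rho\leq\lambda^{\Oh(1)}$.

\section{The treewidth of an obstruction}\label{sec:tw}

The main result of this section is Lemma~\ref{lem:tw}. We will apply it to obstructions with $Z=\emptyset$, and to boundaried graphs with $k=0$.

\begin{lemma}\label{lem:tw}
There is an integer $\beta=2^{2^{\lambda^{\Oh(1)}}}$, depending only on $s$, with the following property. Let $G$ be a graph in which every vertex $v$ lies in a hitting set $P_v$ of size at most $k+1$, and let $Z\subseteq V(G)$. If
\[
\tw(G)\geq\beta\,(k+1)^{s+4}\sqrt{|Z|+1},
\]
then there are a vertex $v\in V(G)\setminus Z$ and a set $S\subseteq V(G)$ with $|S|\leq k$ such that $G'-P_v\in\G$ implies $G'-S\in\G$ for every $(V(G)\setminus Z)$-fixing extension $G'$ of $G$.
\end{lemma}

\subsection{Funnels}

The following definition records all that we use about flat walls. An \emph{$(m,g)$-funnel} of a graph $H$ consists of
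\begin{itemize}
\item a set $U$, the \emph{body}, such that $H[U]$ is connected,
\item sets $V_1\subsetneq\dots\subsetneq V_m\subseteq U$,
\item disjoint sets $Y_1,\dots,Y_m\subseteq U$, such that every edge leaving $V_a$ has both ends in $Y_a$, and
\item $gc$ disjoint paths of $H[U]$, the \emph{rails}, split into $g$ \emph{bundles} of $c$ rails, such that every rail starts in $V_1$ and has exactly one edge leaving $V_a$ for each $a\in[m]$.
\end{itemize}
We require the following \emph{combing property} for every $a\in[m]$ and every bundle $\B$.
\begin{quote}
Let $L$ be a linkage in a $U$-fixing extension of $H$, with at most $2s^2$ paths and no terminal in $Y_a$. Then $L\cup H[Y_a]$ contains a linkage equivalent to $L$ in which every edge leaving $V_a$ lies on a rail of $\B$.
\end{quote}

\begin{lemma}\label{lem:funnels}
There is an integer $\beta_0=\Oh(\alpha^3(c+\rho))$ such that the following holds for all $m,n\geq1$ and $g\geq3$. If $H$ is $K_s$-minor-free and $\tw(H)\geq\beta_0(m+g)\sqrt n$, then there is a set $A$ of at most $\alpha$ vertices such that $H-A$ has $n$ $(m,g)$-funnels with disjoint bodies.
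\end{lemma}

The proof transfers Proposition~\ref{prop:comb} from the torso of a flat wall to the graph itself. We give it in Section~\ref{sec:funnels}.

\subsection{Splicing hitting sets inside a funnel}\label{sec:splice}

In this subsection we are given a graph $G$, a set $A\subseteq V(G)$, and an $(m,g)$-funnel of $G-A$ with body $U$. Let $B$ be the set of vertices of $A$ that have a neighbor in $U$. If $G'$ is a $U$-fixing extension of $G$, then $G'-B$ is a $U$-fixing extension of $G-A$. For $a\in[m]$ and a bundle $\B$, let $G'_{a,\B}$ be obtained from $G'$ by deleting the edges of $G'-B$ that leave $V_a$ and do not lie on a rail of $\B$.

\begin{lemma}\label{lem:model}
Let $G'$ be a $U$-fixing extension of $G$ and let $\B$ be a bundle. If $S\subseteq V(G')$ satisfies $|B\setminus S|<s$ and $G'-S\notin\G$, then $G'_{a,\B}-S\notin\G$ for all but at most $|S|+6s^2$ indices $a$.
\end{lemma}

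\begin{proof}
Take a model of some $H\in\F$ in $G'-S$. Choose one edge of $G'$ to represent each edge of $H$. In each branch set, choose a minimal nonempty tree containing the ends of the chosen edges in that set. Let $M$ be the union of the trees and the chosen edges.

Mark the ends of the chosen edges, the vertices whose degree in their tree is not two, and the vertices of $B\cap V(M)$. A tree contains at most $s-1$ ends of chosen edges, and these include its leaves. So at most $s(2s-4)+s\leq2s^2$ vertices are marked, and they cut the trees into at most $2s^2$ paths. Let $T$ consist of the marked vertices and their neighbors in $M$, so that $|T|\leq6s^2$. Delete the marked vertices from $M$, and let $L$ be the union of the non-trivial components that remain. Then $L$ is a linkage of $G'-B$ with at most $2s^2$ paths. It meets $T$ exactly in its terminals, and every edge of $M$ outside $L$ has both ends in $T$.

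All but at most $|S|+6s^2$ of the sets $Y_a$ avoid $S\cup T$. For such an $a$, let $L'$ be the linkage given by the combing property. It avoids $S$ and meets $T$ only in its terminals. Hence replacing $L$ by $L'$ in $M$ gives another model of $H$ in $G'-S$. The edges of this model outside $L'$ have no end in $Y_a$, so the model lies in $G'_{a,\B}-S$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:splice}
Put $d=k+6s^2+1$ and $\tau=(k+3)(k+1)(|B|+1)^{s-1}\gamma(c+s)$, and assume that $g=k+3$ and $m\geq\tau d+2$. Suppose that every $v\in U$ lies in a set $P_v\subseteq V(G)$ with $|P_v|\leq k+1$ and $|B\setminus P_v|<s$. Then there are $v\in U$ and $S\subseteq V(G)$ with $|S|\leq k$ such that $G'-P_v\in\G$ implies $G'-S\in\G$ for every $U$-fixing extension $G'$ of $G$.
\end{lemma}

\begin{proof}
Fix an order on $B$ and on each bundle. For a bundle $\B$ and $a\in[m]$, let $\bL_{a,\B}$ be the graph $G[V_a\cup B]$, with the boundary formed by the last vertex in $V_a$ of each rail of $\B$, followed by $B$. Every rail meets $V_a$ in an initial segment, so Observation~\ref{obs:contract} gives
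\begin{equation}\label{eq:mono}
\bL_{a,\B}-P\preceq\bL_{b,\B}-P\qquad\text{whenever $a\leq b$ and $P$ avoids the rails of $\B$.}
\end{equation}

For each $i\in\{1,1+d,\dots,1+\tau d\}$ choose a vertex $v_i\in V_{i+1}\setminus V_i$, write $P_i=P_{v_i}$, and choose a bundle $\B_i$ whose rails avoid $P_i$. The \emph{type} of $i$ consists of
\[
\B_i,\qquad |P_i\cap V_i|,\qquad B\setminus P_i,\qquad\text{and the class of }\ \bL_{i,\B_i}-P_i .
\]
There are at most $\tau$ types, so two of these indices $i<j$ have the same type. Write $\B=\B_i=\B_j$ and $\bL_a=\bL_{a,\B}$. We take $v=v_i$ and
\[
S=(P_j\cap V_j)\cup(P_i\setminus V_{i+1}).
\]
Since $v_i\in P_i$ lies in $V_{i+1}\setminus V_i$, we have $|S|\leq|P_i\cap V_i|+|P_i\setminus V_{i+1}|\leq k$. Also $B\setminus S=B\setminus P_i=B\setminus P_j$.

Let $G'$ be a $U$-fixing extension of $G$ with $G'-S\notin\G$. We must show that $G'-P_i\notin\G$. As $j-i\geq d$, Lemma~\ref{lem:model} gives an index $a$ with $i<a\leq j$ and $G'_{a,\B}-S\notin\G$. Let $\bR$ consist of $G'-V_a$ and the $c$ edges of $\B$ that leave $V_a$, with the same boundary as $\bL_a$. Thus $G'_{a,\B}=\bL_a\oplus\bR$. The set $S$ contains $P_j\cap V_a$ and $P_i\setminus V_a$, so $G'_{a,\B}-S$ is a subgraph of $(\bL_a-P_j)\oplus(\bR-P_i)$. The latter graph is therefore not in $\G$. By~\eqref{eq:mono} and the choice of $i$ and $j$,
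\[
\bL_a-P_j\ \preceq\ \bL_j-P_j\ \equiv\ \bL_i-P_i\ \preceq\ \bL_a-P_i .
\]
Hence $(\bL_a-P_i)\oplus(\bR-P_i)\notin\G$, and this graph is a subgraph of $G'-P_i$.
\end{proof}

\subsection{Bounding the treewidth}

It remains to find a funnel in which the condition $|B\setminus P_v|<s$ holds.

\begin{proof}[Proof of Lemma~\ref{lem:tw}]
Put $b=k+1+\alpha$, $g=k+3$, and
\[
n=|Z|+b^2(k+1+s^2)+1,\qquad m=(k+6s^2+1)(k+3)(k+1)(b+1)^{s-1}\gamma(c+s)+2 .
\]
Up to factors depending on $s$, we have $n\leq(k+1)^3(|Z|+1)$ and $m\leq(k+1)^{s+2}$. By Lemma~\ref{lem:crude}, we can thus choose $\beta=2^{2^{\lambda^{\Oh(1)}}}$ so that the hypothesis gives $\tw(G)\geq\beta_0(m+g)\sqrt n+k+1$. Delete any one of the sets $P_v$ and apply Lemma~\ref{lem:funnels} to the remaining $K_s$-minor-free graph. We obtain a set $A$ with $|A|\leq b$ such that $G-A$ has $n$ $(m,g)$-funnels with disjoint bodies.

A body \emph{sees} a pair of vertices of $A$ if it contains a neighbor of each. A pair is \emph{rich} if at least $k+1+s^2$ bodies see it. Fewer than $n$ bodies meet $Z$ or see a pair that is not rich. Let $U$ be a body that does neither, and let $B$ be the set of its neighbors in $A$. All pairs in $B$ are rich.

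Suppose that $B\setminus P_v$ contains $s$ vertices, for some $v$. Each pair of them is seen by at least $s^2$ bodies that avoid $P_v$. So we can assign distinct such bodies to the $\binom s2$ pairs. Bodies are connected, so this gives a $K_s$ minor of $G-P_v\in\G$, which is impossible. Thus $|B\setminus P_v|<s$ for all $v$, and Lemma~\ref{lem:splice} applies. It gives the required $v$ and $S$, because $U\subseteq V(G)\setminus Z$.
\end{proof}

\begin{corollary}\label{cor:obs}
Every $G\in\F^{(k)}$ satisfies $\tw(G)<\beta(k+1)^{s+4}$.
\end{corollary}

\begin{proof}
For every vertex $v$ we have $G-v\in\A_k(\G)$, so $v$ lies in a hitting set $P_v$ of size at most $k+1$. If the treewidth were larger, then Lemma~\ref{lem:tw}, with $Z=\emptyset$ and $G'=G$, would give a hitting set of size at most $k$.
\end{proof}

\begin{corollary}\label{cor:rep}
Let $\bL$ have at most $t$ boundary vertices and minimum order in its equivalence class. If its underlying graph is in $\G$, then $\tw(\bL)<\beta\sqrt{t+1}$.
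\end{corollary}

\begin{proof}
Otherwise apply Lemma~\ref{lem:tw} with $k=0$, $P_v=\{v\}$, and $Z$ the boundary. It gives a non-boundary vertex $v$ such that $(\bL-v)\oplus\bR\in\G$ implies $\bL\oplus\bR\in\G$ for all $\bR$. The converse implication is trivial, so $\bL-v\equiv\bL$, contrary to minimality.
\end{proof}

\section{From treewidth to order}

Here we prove the following lemma, from which Theorem~\ref{thm:main} follows once $\gamma(t)$ is estimated.

\begin{lemma}\label{lem:order}
Let $t\geq1$ and $m=2^t(k+1)\gamma(t)+2$. If $G\in\F^{(k)}$ and $\tw(G)<t$, then $|V(G)|<t\cdot2^{m^{t+1}}$.
\end{lemma}

\subsection{Counting classes of boundaried graphs}

\begin{lemma}\label{lem:count}
There is an integer $\eta=2^{2^{2^{\lambda^{\Oh(1)}}}}$, depending only on $s$, such that $\log\gamma(t)\leq\eta t^3$ for all $t\geq1$.
\end{lemma}

\begin{proof}
Put $t_0=(36\beta)^2$ and $\eta=2^{(t_0+s)^2}$. For $t\leq t_0$ the bound follows from Lemma~\ref{lem:crude}. Let $t>t_0$. For each boundary size, the boundaried graphs whose underlying graph is not in $\G$ form a single class. Take any other class with boundary size at most $t$, and let $\bL$ be a member of minimum order, with boundary $Z$.

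By Corollary~\ref{cor:rep}, $\tw(\bL)+1\leq3\beta\sqrt t\leq t/12$. The balanced separator property of treewidth~\cite{GM2} gives a separation $(X_1,X_2)$ of $\bL$, of order at most $t/12$, with $|Z\setminus X_i|\leq2t/3$ for $i=1,2$. Label the vertices of $Z$ by their positions in the boundary, and the other vertices of $X_1\cap X_2$ by further distinct numbers in $[2t]$. Let $\bL_i$ be the subgraph induced by $X_i$, with its labeled vertices, in increasing order, as boundary. This boundary has size at most $2t/3+t/12=3t/4$.

The class of $\bL$ is determined by $|Z|$, the sets of labels in $\bL_1$ and $\bL_2$, and the classes of $\bL_1$ and $\bL_2$. Indeed, any graph $\bL\oplus\bR$ can be written as $\bL_1\oplus\bR_1$ and as $\bL_2\oplus\bR_2$, so replacing first $\bL_1$ and then $\bL_2$ by an equivalent graph does not affect membership in $\G$. Therefore
\[
\gamma(t)\leq(t+1)\bigl(1+2^{4t}\gamma(\lfloor3t/4\rfloor)^2\bigr)\leq2^{6t}\gamma(\lfloor3t/4\rfloor)^2 .
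\]
By induction, $\log\gamma(t)\leq6t+\frac{27}{32}\eta t^3\leq\eta t^3$.
\end{proof}

\subsection{Chains of separations}

A \emph{$t$-chain} of length $m$ in $G$ is a sequence of separations $(X_1,Y_1),\dots,(X_m,Y_m)$, each of order at most $t$, with $X_1\subsetneq\dots\subsetneq X_m$ and $Y_1\supseteq\dots\supseteq Y_m$. It is \emph{linked} if $G$ has $t$ disjoint paths from $X_1\cap Y_1$ to $X_m\cap Y_m$. The next lemma is a folklore substitute for linked tree decompositions.

\begin{lemma}\label{lem:chain}
Let $t\geq1$ and $m\geq2$. If $\tw(G)<t$ and $|V(G)|\geq t\cdot2^{m^{t+1}}$, then $G$ has a linked $t'$-chain of length $m$ for some $t'\leq t$.
\end{lemma}

\begin{proof}
Take a rooted tree decomposition with bags of size at most $t$ in which every vertex of the tree has at most two children. For a vertex $u$ of the tree, let $X_u$ be the union of the bags at $u$ and below it, and let $Y_u$ be the union of the bag at $u$ with $V(G)\setminus X_u$. Walk from the root to a leaf, always moving to a child $u$ with $|X_u|$ largest. Each step at most halves $|X_u|+t$, and at the leaf this quantity is at most $2t$. So $|X_u|$ takes at least $m^{t+1}$ values, and the walk, read backwards, yields a $t$-chain of length $m^{t+1}$.

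We show by induction on $t\geq0$ that any graph with such a chain satisfies the conclusion. Every $0$-chain is linked. For $t\geq1$, cut the chain into $m^t$ consecutive blocks of length $m$. We may assume that no block is linked. Let $(X,Y)$ and $(X',Y')$ be the first and last separations of a block. By Menger's theorem, $G[Y\cap X']$ has a separation $(D,E)$ of order less than $t$ with $X\cap Y\subseteq D$ and $X'\cap Y'\subseteq E$. Then $(X\cup D,E\cup Y')$ is a separation of $G$ of the same order, and it lies between $(X,Y)$ and $(X',Y')$. These separations, one for each block, form a $(t-1)$-chain of length $m^t$.
\end{proof}

\subsection{Bounding the order}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Suppose not. By Lemma~\ref{lem:chain}, $G$ has a linked $t'$-chain $(X_i,Y_i)_{i\in[m]}$ with $t'\leq t$. Each of its $t'$ paths meets each set $X_i\cap Y_i$, and hence meets it exactly once. List $X_i\cap Y_i$ in the order of the paths, and let $\bL_i$ and $\bR_i$ be $G[X_i]$ and $G[Y_i]$ with this boundary. Then $G=\bL_i\oplus\bR_i$, and Observation~\ref{obs:contract} gives $\bL_1\preceq\dots\preceq\bL_m$.

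For $i<m$, the graph $\bL_i\oplus\bR_{i+1}$ is a minor of $\bL_{i+1}\oplus\bR_{i+1}=G$ with fewer vertices. So it has a hitting set $S_i$ of size at most $k$. Write $S_i=S_i^{\rm L}\cup S_i^{\rm R}$, where $S_i^{\rm L}$ and $S_i^{\rm R}$ are its traces on $\bL_i$ and $\bR_{i+1}$. The \emph{type} of $i$ consists of the boundary positions occupied by $S_i$, the number $|S_i^{\rm L}|$, and the class of $\bL_i-S_i^{\rm L}$.

There are at most $m-2$ types, so two indices $i<j<m$ have the same type. Then $(\bL_j-S_j^{\rm L})\oplus(\bR_{i+1}-S_i^{\rm R})\in\G$. This graph arises from $\bL_j\oplus\bR_{i+1}$ by deleting $|S_i|\leq k$ vertices, so $\bL_j\oplus\bR_{i+1}\in\A_k(\G)$. Since $j\geq i+1$, the graph $G=\bL_{i+1}\oplus\bR_{i+1}$ is a minor of $\bL_j\oplus\bR_{i+1}$. Hence $G\in\A_k(\G)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\F^{(k)}$ and $t=\beta(k+1)^{s+4}$. By Corollary~\ref{cor:obs}, Lemma~\ref{lem:order} applies. By Lemma~\ref{lem:count}, the number $m$ in that lemma satisfies $\log m\leq2t+2+\eta t^3\leq2\eta t^3$. Thus $|V(G)|\leq t\cdot2^{2^{4\eta t^4}}\leq2^{2^{5\eta t^4}}$, and we can take $q=5\eta\beta^4$.
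\end{proof}

\section{Proof of Lemma~\ref{lem:funnels}}\label{sec:funnels}

We find many railed annuli in the torso of a flat wall and turn each into a funnel. Passing between a flat wall and a plane graph in this way goes back to~\cite{GM13}; compare the levelings of~\cite{BST}.

\subsection{Disjoint disks in the torso}

Put $r=(m+1)(2\rho+2)+gc$. Below we need a number $h=\Oh(\alpha r\sqrt n)$, and we choose $\beta_0$ so that $\tw(H)\geq\alpha^2h$. Propositions~\ref{prop:wall} and~\ref{prop:flat} then give $A$, $K$, $N$, a disk $\Delta$, and an $h$-wall $W$ in $K$. Let $\Gamma$ be the torso of $(K,N)$, drawn in $\Delta$.

We first show that $\Gamma$ has large treewidth. The wall $W$ has $\lfloor h/3\rfloor$ disjoint \emph{columns}, each the union of a vertical path and a top brick that meets it. A \emph{cross} is the union of a column and a horizontal path. Each cross is connected and meets $N$, so its nodes induce a connected subgraph of $\Gamma$. Any two crosses intersect. If they do so in a flap, then both contain a neighbor of that flap, and these neighbors are equal or adjacent in $\Gamma$. So the node sets of the crosses form a bramble of $\Gamma$. A set of fewer than $\lfloor h/3\rfloor$ vertices misses some cross, and hence $\tw(\Gamma)\geq\lfloor h/3\rfloor-1$.

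The graph $\Gamma$ is planar, so Proposition~\ref{prop:wall} applies to it. For a suitable $h=\Oh(\alpha r\sqrt n)$, it contains a wall $W'$ with $n+1$ subwalls of height $4r+1$, formed by consecutive paths and avoiding the perimeter of $W'$, such that no brick of $W'$ meets two of them. From now on we only consider the component of $\Gamma$ that contains $W'$, and we call it $\Gamma$ again.

View $\Delta$ as part of a sphere. A wall is a subdivision of a 3-connected graph, so the faces of $W'$ are bounded by its bricks and its perimeter. The faces bounded by the bricks of a subwall make up a closed disk, and no closed face of $W'$ meets two of these $n+1$ disks. Therefore the disks are disjoint, and no edge of $\Gamma$ joins two of them. The complement of $\Delta$ lies in one face of $W'$, so at least $n$ of the disks lie in the interior of $\Delta$. In each of these, the $r$ outer layers of the subwall and subpaths of $gc$ central vertical paths form an $(r,gc)$-railed annulus whose last cycle bounds the disk.

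\subsection{From a disk to a funnel}

For $X\subseteq V(\Gamma)$, let $\widehat X$ consist of $X$ and the vertices of all flaps with a neighbor in $X$. If $\Gamma[X]$ is connected, then so is $K[\widehat X]$. If $X$ and $X'$ are disjoint and not joined by an edge of $\Gamma$, then $\widehat X$ and $\widehat{X'}$ are disjoint.

Fix one of the $n$ disks, and let $C_1,\dots,C_r$ be the cycles of its railed annulus. Let $D$ be the set of vertices of $\Gamma$ in the disk, and put $U=\widehat D$. As $\Gamma$ is connected, every vertex of $D$ is joined to $C_r$ within the disk, so $K[U]$ is connected. The bodies $U$ of different disks are disjoint. Since the disk avoids the boundary of $\Delta$, every edge of $H-A$ with an end in $U$ is an edge of $K$.

For $a\in[m]$ put $z_a=a(2\rho+2)$. Let $Z_a$ be the set of vertices of $\Gamma$ in the closed annulus between $C_{z_a-\rho}$ and $C_{z_a+\rho}$, and put $Y_a=\widehat{Z_a}$. Any two of these annuli are separated by a cycle $C_i$ that avoids both, so the sets $Y_a$ are disjoint. Let $N_a$ be the set of vertices of $\Gamma$ on or inside $C_{z_a}$. We assign the flaps by majority:
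\[
V_a=N_a\cup\{\text{vertices of the flaps that have more than half of their neighbors in }N_a\}.
\]
Then $V_1\subsetneq\dots\subsetneq V_m\subseteq U$.

A \emph{lift} of an edge $xy$ of $\Gamma$ is an $x$--$y$ path of $K$ with no internal node. It is a single edge or has its interior in one flap. A flap has at most three neighbors, so any two of them form a majority, and any two pairs of them intersect. This gives two facts.
\begin{itemize}
\item[(i)] A lift of $xy$ has exactly one edge leaving $V_a$ if $xy$ leaves $N_a$, and no such edge otherwise.
\item[(ii)] Lifts of vertex-disjoint edges are vertex-disjoint.
\end{itemize}
Every edge of $K$ that leaves $V_a$ lies on a lift of an edge of $\Gamma$ that leaves $N_a$. This is clear for an edge between two nodes. For an edge between a node and a flap, extend it through the flap to a neighbor on the majority side, or to the other neighbor in case of a tie. An edge of $\Gamma$ that leaves $N_a$ is drawn in the closed annulus between $C_{z_a}$ and $C_{z_a+1}$, so its lifts lie in $Y_a$. Hence every edge of $H-A$ that leaves $V_a$ has both ends in $Y_a$.

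Fix one lift for each edge of the railed annulus. For each of its rails $R$, choose a path $Q_R$ between the ends of $R$ in the union of the lifts of the edges of $R$. These paths lie in $U$, and they are disjoint by~(ii). As $R$ has exactly one edge leaving $N_a$, this union has exactly one edge leaving $V_a$, by~(i). The path $Q_R$ starts in $V_1$ and ends outside $V_m$, so it contains that edge. The paths $Q_R$ are the rails of the funnel, and we split them arbitrarily into $g$ bundles of size $c$.

\subsection{The combing property}

Let $a$, $\B$, and $L$ be as in the combing property, for the graph $H-A$. Call a flap \emph{near} if it has a neighbor in $Z_a$. Near flaps lie in $Y_a\subseteq U$, so they contain no terminal and have no new neighbors in the extension. Thus $L$ can meet a near flap only by passing through it between two nodes, that is, along a lift of an edge of $\Gamma$. Replace each such passage by that edge. We obtain a linkage $L^\flat$, equivalent to $L$, in which every edge with an end in $Z_a$ is an edge of $\Gamma$.

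Let $J$ be the union of $L^\flat$ and the part of the railed annulus between $C_{z_a-\rho}$ and $C_{z_a+\rho}$. Apply Proposition~\ref{prop:comb} to $J$ and $L^\flat$, with the drawing inherited from $\Gamma$, choosing the rails $R$ with $Q_R\in\B$. Let $\widetilde L$ be the resulting linkage.

In $\widetilde L$, replace each edge of that part of the railed annulus by its fixed lift, and each other edge that came from a passage by this passage. All inserted vertices lie in near flaps, which are disjoint from $J$. So, by~(ii), the paths of $\widetilde L$ become disjoint connected subgraphs of $L\cup H[Y_a]$. These contain a linkage $L'$ equivalent to $L$.

Let $f$ be an edge of $L'$ that leaves $V_a$. Both its ends are in $Y_a$. So either $f$ was inserted, or it is an edge of $\widetilde L$ between two vertices of $Z_a$ and is its own lift. In both cases $f$ lies on the lift that we used for some edge $e$ of $\widetilde L\cap\Gamma$. By~(i), $e$ leaves $N_a$, so it is drawn between $C_{z_a}$ and $C_{z_a+1}$. Hence $e$ lies on a chosen rail $R$, and its fixed lift was used. Thus $f$ is the edge of $Q_R\in\B$ that leaves $V_a$. This proves the combing property, and Lemma~\ref{lem:funnels} follows.\qed

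\section{Concluding remarks}

The obstructions of $\A_k(\G)$ have treewidth polynomial in $k$, so both exponentials in Theorem~\ref{thm:main} arise in the passage from treewidth to order. One comes from the number of classes of boundaried graphs. The other comes from Lemma~\ref{lem:chain}, which finds a chain of only logarithmic length. Our argument does not show whether the order is single exponential in $\poly(k)$ for every $\F$, or even polynomial in $k$, as it is when $\F$ contains a planar graph~\cite{FLMS}.

\begin{thebibliography}{99}

\bibitem{AGK} I.~Adler, M.~Grohe, and S.~Kreutzer. Computing excluded minors. In \emph{Proc. SODA}, 2008.

\bibitem{Arnon} D.~Arnon. Fixing the Kawarabayashi--Thomas--Wollan flat wall. arXiv:2304.02701, 2023.

\bibitem{BST} J.~Baste, I.~Sau, and D.~M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. \emph{SIAM J. Comput.} 52, 2023. arXiv:1907.04442.

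\bibitem{CGKTW} D.~Cavallaro, M.~Gorsky, S.~Kreutzer, D.~M. Thilikos, and S.~Wiederrecht. Optimal bounds for the $k$-disjoint paths problem. arXiv:2605.14902, 2026.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{FL} M.~R. Fellows and M.~A. Langston. On search, decision, and the efficiency of polynomial-time algorithms. \emph{J. Comput. System Sci.} 49, 1994.

\bibitem{FLMS} F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh. Planar $\F$-deletion: approximation, kernelization and optimal FPT algorithms. In \emph{Proc. FOCS}, 2012.

\bibitem{comb} P.~A. Golovach, G.~Stamoulis, and D.~M. Thilikos. Combing a linkage in an annulus. \emph{SIAM J. Discrete Math.} 37, 2023. arXiv:2207.04798.

\bibitem{taming} P.~A. Golovach, G.~Stamoulis, and D.~M. Thilikos. Hitting topological minor models in planar graphs is fixed parameter tractable. In \emph{Proc. SODA}, 2020. arXiv:1907.02919.

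\bibitem{GSW} M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht. The price of homogeneity is polynomial. arXiv:2602.01882, 2026.

\bibitem{KK} K.~Kawarabayashi and Y.~Kobayashi. Linear min-max relation between the treewidth of an $H$-minor-free graph and its largest grid minor. \emph{J. Combin. Theory Ser. B} 141, 2020.

\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B} 129, 2018. arXiv:1207.6927.

\bibitem{KW} K.~Kawarabayashi and P.~Wollan. A shorter proof of the graph minor algorithm: the unique linkage theorem. In \emph{Proc. STOC}, 2010.

\bibitem{Lag} J.~Lagergren. Upper bounds on the size of obstructions and intertwines. \emph{J. Combin. Theory Ser. B} 73, 1998.

\bibitem{MSST} L.~Morelle, I.~Sau, G.~Stamoulis, and D.~M. Thilikos. Faster parameterized algorithms for modification problems to minor-closed classes. arXiv:2210.02167, 2022.

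\bibitem{GM2} N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms} 7, 1986.

\bibitem{GM13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.

\bibitem{GM20} N.~Robertson and P.~D. Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92, 2004.

\bibitem{GM21} N.~Robertson and P.~D. Seymour. Graph minors. XXI. Graphs with unique linkages. \emph{J. Combin. Theory Ser. B} 99, 2009.

\bibitem{SST} I.~Sau, G.~Stamoulis, and D.~M. Thilikos. $k$-apices of minor-closed graph classes. I. Bounding the obstructions. \emph{J. Combin. Theory Ser. B} 161, 2023. arXiv:2103.00882.

\end{thebibliography}

\end{document}
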